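\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\defi}[1]{\textsf{#1}}

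\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\title{Interpolation for curves of positive genus in Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that curves of genus $g \geq 1$ and degree $d \geq 100bg$ in the Grassmannian $\Gr(a,a+b)$, with $2 \leq a \leq b$, meet general translates of any collection of subvarieties whenever a dimension count permits. For rational curves, no bound linear in $b$ suffices. For each Grassmannian, we extend this result to the nonspecial and Brill--Noether ranges up to an additive constant. We also construct such curves whenever the expected dimension of the Hilbert scheme is at least a constant times $g^{9/10}$.
\end{abstract}

\maketitle

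\section{Introduction}

The interpolation problem asks when a variety $X$ contains a curve of given degree and genus that passes through given general points or, more generally, meets given subvarieties in general position. A dimension count predicts the answer, and the normal bundle of the curve decides whether the prediction is correct. In this paper, we study this problem for curves of positive genus in Grassmannians. We work over the complex numbers.

Let $X = \Gr(a,V)$, where $\dim V = a+b$ and $a,b \geq 2$. A smooth curve $C \subset X$ of degree $d$ and genus $g$ with $H^1(N_C)=0$ moves in a family of dimension
\[\chi(d,g) = (a+b)d - (ab-3)(g-1).\]
By Kleiman's theorem \cite{kleiman}, a member of this family can meet general translates of irreducible subvarieties $Z_1, \dots, Z_n \subsetneq X$ only if
\begin{equation}\label{eq:count}
\sum_{i=1}^n (\codim Z_i - 1) \leq \chi(d,g).
\end{equation}
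Borrowing a term from Ran \cite{ranfano}, we say that a component of the Hilbert scheme satisfies \defi{ultra-interpolation} if its general member is a smooth connected curve with $H^1(N_C)=0$, and if general translates of any $Z_i$ satisfying \eqref{eq:count} are all met by a smooth member. Taking all but one of the $Z_i$ to be points and applying generic smoothness, we see that the normal bundle of a general member then satisfies interpolation in the sense of \cite{aly}: for a general effective divisor $D$ of any degree, either $H^0(N_C(-D))$ or $H^1(N_C(-D))$ vanishes. In genus zero, this says that $N_C$ is balanced.

In projective space, the interpolation problem was solved for nonspecial curves by Atanasov, Larson and Yang \cite{aly}, and for Brill--Noether curves by Larson and Vogt \cite{lv}. Ran treated curves of large degree in projective space and on general Fano hypersurfaces \cite{ranfano}. For other Grassmannians, the interpolation results that we know of concern rational curves. Ran found balanced rational curves in infinitely many degrees for many $(a,b)$ \cite{ranscroll}, and scrolls of minimal degree pass through the expected number of points \cite{lp}. Coskun, Larson and Vogt proved that the normal bundle of a general rational curve is $2$-balanced, and conjectured when it is balanced \cite{clv}. Cao verified their conjecture for $\Gr(2,4)$, $\Gr(2,5)$ and $\Gr(2,6)$ \cite{cao}.

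Call a curve \defi{nonspecial} if $H^1(S^\vee|_C)=0$, where $S$ is the tautological subbundle. The smooth nonspecial curves of given degree and genus lie in a single component of the Hilbert scheme, the \defi{nonspecial component}. Our first theorem is uniform in the Grassmannian.

\begin{thm}\label{thm:main}
Let $2 \leq a \leq b$ and $g \geq 1$. If $d \geq 100bg$, then the nonspecial component of curves of degree $d$ and genus $g$ in $\Gr(a,a+b)$ satisfies ultra-interpolation.
\end{thm}

Our second theorem fixes the Grassmannian and allows the genus to be much larger.

\begin{thm}\label{thm:range}
For all $a,b \geq 2$ there is a constant $c = c(a,b)$ such that the following hold for curves of degree $d$ and genus $g \geq 1$ in $\Gr(a,a+b)$.
\begin{enumerate}
\item\label{part:ns} If $d \geq ag + c$, then the nonspecial component satisfies ultra-interpolation.
\item\label{part:bn} If $(a+b)d \geq abg + c$, then some component that dominates $M_g$ satisfies ultra-interpolation.
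\item\label{part:all} If $\chi(d,g) \geq c\, g^{9/10}$, then some component satisfies ultra-interpolation.
\end{enumerate}
\end{thm}

The first two bounds are optimal up to the constant. A nonspecial curve has $d \geq a(g-1)$. A generically unobstructed component dominating $M_g$ has $H^1(T_X|_C)=0$ at a general point, and hence $(a+b)d \geq ab(g-1)$. Part \eqref{part:all} applies to all but finitely many pairs $(d,g)$ satisfying the latter inequality, and asymptotically to the whole range $\chi(d,g) \geq 0$ in which unobstructed curves can exist.

A curve in $X$ sweeps out a scroll in $\pp V$. This scroll contains a given point exactly when the curve meets a Schubert variety of codimension $b$. We therefore obtain the following special cases.

\begin{cor}
Under the hypotheses of Theorem~\ref{thm:main} or of any part of Theorem~\ref{thm:range}, there is a smooth curve of degree $d$ and genus $g$ through $\lfloor \chi(d,g)/(ab-1) \rfloor$ general points of $\Gr(a,a+b)$. There is also one whose scroll contains $\lfloor \chi(d,g)/(b-1) \rfloor$ general points of $\pp^{a+b-1}$.
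\end{cor}

We have not optimized the constants, and we do not classify the exceptions in low degree. The following examples show that hypotheses like those of Theorem~\ref{thm:main} are needed.

\subsection{The genus zero exceptions}
For rational curves, the splitting of $T_X|_C$ can prevent $N_C$ from being balanced \cite[\S 1.3]{clv}. For example, this happens when $a=b$ and $d = ka+1$ with $2 \leq 2k \leq (a-1)^2$. Thus in genus zero ultra-interpolation fails in degrees as large as roughly $a^3/2$.

\subsection{The degeneracy exceptions}
The scroll of a nonspecial curve of genus $1$ and degree $a+b-1$ lies in a hyperplane, although it is expected to contain at least $a+b$ general points. Hence the bound in Theorem~\ref{thm:main} must grow at least linearly in $b$.

\subsection{The genus two exceptions}
Suppose that $a<b$, and let $C$ be a general nonspecial curve of genus $2$ and degree $d \geq 2a+b$. Let $\pi \colon C \to \pp^1$ be the hyperelliptic map. The spans of conjugate pairs of $a$-planes form the subbundle $U = (\pi_* S^\vee|_C)^\vee$ of $V \otimes \O_{\pp^1}$, of rank $2a$ and degree $3a-d$. The normal bundle of $C$ in $\Gr(a,U)$ is a subsheaf of $N_C$ of rank $a^2$ and degree $6a^2+6$. If $\deg D = 5$, then Riemann--Roch gives
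\[h^0(N_C(-D)) \geq 6 \quad \text{and} \quad \chi(N_C(-D)) = (a+b)d - 6ab + 8.\]
Interpolation therefore fails when $(a+b)d < 6ab-2$. Such degrees exist whenever $(b-a)(2a-b) > 2$.

\subsection*{Strategy}
The normal bundle is the cokernel of the derivative $T_C \to (S^\vee \otimes Q)|_C$. We keep the curve $C$ fixed and degenerate the derivative until it has rank one at every point. In \S\ref{sec:prelim}, we reduce ultra-interpolation to a vanishing statement. In \S\ref{sec:dec}, we prove this statement when the derivative has rank one. The argument extends Hirschowitz's proof that a tensor product of general bundles is nonspecial (see \cite[Theorem 1.2]{rt}), and it is here that positive genus is essential. In \S\ref{sec:degen}, we construct the degeneration, and in \S\ref{sec:proof}, we deduce Theorem~\ref{thm:main}. In \S\ref{sec:glue}, we prove Theorem~\ref{thm:range} by gluing curves along many points.

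\section{Preliminaries}\label{sec:prelim}

\subsection{Notational conventions}
From now on we assume that $a,b \geq 2$ and $g \geq 1$, but not that $a \leq b$. We set $r = ab$ and $M = \max(a,b)$. We write $\omega$ for the canonical bundle of a smooth curve $C$. The \defi{positive modification} of a vector bundle $E$ at $z \in C$ along a line $h \subset E_z$ is the sheaf of sections with at most a simple pole at $z$, whose polar part lies in $h$.

\subsection{Triples}
A \defi{triple} $(E,Q,\phi)$ on $C$ consists of vector bundles $E$ and $Q$ of ranks $a$ and $b$, both of degree $d$, and a section $\phi \in H^0(E \otimes Q \otimes \omega)$. If $\phi$ is nowhere zero, the \defi{normal bundle} of the triple is defined by
\[0 \to T_C \xrightarrow{\phi} E \otimes Q \to N \to 0.\]
It has rank $r-1$ and Euler characteristic $\chi(d,g)$. It does not change if we \defi{twist} the triple, replacing $(E,Q)$ by $(E \otimes P, Q \otimes P^{-1})$ for some $P \in \Pic^0 C$.

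A map $f \colon C \to X$ of degree $d$ gives a triple, in which $E = f^*S^\vee$, the bundle $Q$ is the pullback of the tautological quotient, and $\phi = df$. The duality $\Gr(a,V) \simeq \Gr(b,V^\vee)$ exchanges $E$ and $Q$.

In coordinates, we can specify $f$ as the graph of an $a \times b$ matrix $F$ of rational functions. Then $E \subset \cc(C)^a$ is generated by $\O^a$ and the columns of $F$, while $Q \subset \cc(C)^b$ is generated by $\O^b$ and the rows of $F$, and $\phi = dF$.

\subsection{Nonspecial maps}\label{ss:ns}
A map $f$ is nonspecial if $H^1(E)=0$. In this case $H^1(f^*T_X)=0$, because $f^*T_X$ is a quotient of $E \otimes V$. The nonspecial maps of degree $d$ form an open subset of the vector bundle with fiber $V \otimes H^0(E)$ over the stack of bundles $E$ with $H^1(E)=0$. They therefore form an irreducible family, whether $C$ is fixed or varies.

Suppose that $d \geq 100Mg$. A general $E$ is semistable, so $H^1(E(-x-y))=0$ for all $x,y \in C$. Each of the conditions $f(x)=f(y)$ and $df_x=0$ then has codimension $r \geq 4$, and so a general nonspecial map is an embedding.

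In this range there are also maps with $H^1(E)=H^1(Q)=0$. Indeed, let $F$ have $M$ nonzero entries, with at least one in each row and column, whose polar divisors are disjoint and have degree at least $2g$. By irreducibility, duality carries a general nonspecial map to a general nonspecial map.

\subsection{Schubert conditions}
Let $(E,Q,\phi)$ be a triple with normal bundle $N$, and let $x_1, \dots, x_n \in C$ be distinct points. Given subspaces $W_i \subset (E \otimes Q)_{x_i}$ with $\phi(x_i) \notin W_i$, we write $N^W \subset N$ for the sheaf of sections whose value at each $x_i$ lies in the image of $W_i$. The colength of $N^W$ is $\sum (\codim W_i - 1)$.

Let $\lambda = (b \geq \lambda_1 \geq \dots \geq \lambda_a \geq 0)$ be a nonempty partition. Given bases $s_1, \dots, s_a$ of $E_x^\vee$ and $t_1, \dots, t_b$ of $Q_x$, the subspace
\[\{\psi \colon E_x^\vee \to Q_x : \psi(s_j) \in \langle t_k : k > \lambda_j \rangle \text{ for all } j\}\]
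is a \defi{Schubert condition of type $\lambda$}. It has codimension $|\lambda|$, and we call it general if the bases are general. Its annihilator under the trace pairing is
\begin{equation}\label{eq:ann}
\{\xi \colon Q_x \to E_x^\vee : \xi(t_k) \in \langle s_j : \lambda_j \geq k \rangle \text{ for all } k\}.
\end{equation}

\begin{lem}\label{lem:borel}
Fix a divisor $\Delta$ and integers $1 \leq k_i \leq r$. Suppose that $H^1(N^W(-\Delta))=0$ for general Schubert conditions $W_i$ of any types with $\codim W_i = k_i$. Then the same holds when each $W_i$ is a general translate, under $\GL(E_{x_i}) \times \GL(Q_{x_i})$, of an arbitrary subspace of codimension $k_i$.
\end{lem}
\begin{proof}
The orbit closure of a subspace contains a point fixed by a Borel subgroup. Since the weights of $E_{x_i} \otimes Q_{x_i}$ are distinct, such a point is a Schubert condition. The orbit closure then contains every Schubert condition of that type, and we conclude by semicontinuity.
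\end{proof}

\begin{cor}\label{cor:reduce}
Let $C \subset X$ be a smooth connected curve. Suppose that $H^1(N_C^W)=0$ for every collection of general Schubert conditions at general points with $\chi(N_C^W) \geq 0$. Then the component containing $C$ satisfies ultra-interpolation.
\end{cor}
\begin{proof}
Let $Z_1, \dots, Z_n$ satisfy \eqref{eq:count}, and choose general points $x_i \in C$. By Lemma~\ref{lem:borel}, we may translate $Z_i$ so that it contains $x_i$ as a smooth point and $H^1(N_C^W)=0$ for $W_i = T_{x_i}Z_i$. Thus $H^1(N_C)=0$, and the evaluation map from the space of $n$-pointed curves to $X^n$ is transverse to $\prod Z_i$ at $(C,x_1,\dots,x_n)$. The variety of pointed curves incident to translates of the $Z_i$ is therefore smooth over $\GL(V)^n$ at this point, and so it dominates $\GL(V)^n$.
\end{proof}

\section{Decomposable triples}\label{sec:dec}

Fix a smooth curve $C$ of genus $g$.

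\begin{defin}
A triple is \defi{decomposable of type $\ell$} if $\phi$ is the tensor product of two subbundle inclusions $L \to E$ and $q \colon B \to Q$, where $L$ is a line bundle of degree $\ell$ and $B = L^{-1} \otimes T_C$. We write $\ell' = 2-2g-\ell$ for the degree of $B$.
\end{defin}

Such a triple is specified by $L$, the bundles $E/L$ and $Q/B$, and two extension classes. Hence the decomposable triples of type $\ell$ form an irreducible family. Duality exchanges $\ell$ and $\ell'$.

Fix distinct points $x_1, \dots, x_n$, nonempty partitions $\lambda^1, \dots, \lambda^n$, and an effective divisor $\Delta$. If $\lambda^i$ has $a_i$ nonzero parts and largest part $b_i$, we set
\begin{equation}\label{eq:uv}
u = (a-1)\deg \Delta + \sum (a_i-1), \qquad v = (b-1) \deg \Delta + \sum (b_i-1),
\end{equation}
and
\begin{equation}\label{eq:alpha}
\alpha = \frac{d-u-3(a-1)(g-1)}{a}, \qquad \alpha' = \frac{d-v-3(b-1)(g-1)}{b}.
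\end{equation}
The goal of this section is the following.

\begin{prop}\label{prop:dec}
Let $N$ be the normal bundle of a general decomposable triple of type $\ell$, and let $W_i$ be general Schubert conditions of type $\lambda^i$ at $x_i$. If
\[\chi(N^W(-\Delta)) \geq 0, \qquad \ell \geq \alpha, \qquad \text{and} \qquad \ell' \geq \alpha',\]
then $H^1(N^W(-\Delta))=0$.
\end{prop}

\subsection{Parabolic bundles}
As in Belkale's work on the quantum Horn problem \cite{belkale}, we encode Schubert conditions as parabolic structures. Let $\cC$ be the orbifold obtained from $C$ by taking a root of order $b+1$ at each $x_i$. Vector bundles on $\cC$ are parabolic bundles on $C$ \cite{borne}. Concretely, near $x_i$ a vector bundle is a sum of line bundles $\O(\frac{w}{b+1}x_i)$ with $0 \leq w \leq b$. We call these integers $w$ its \defi{weights} at $x_i$, and we call its pushforward to $C$ its \defi{underlying bundle}. A morphism of bundles on $\cC$ is a morphism of the underlying bundles that does not lower weights on the fibers at the $x_i$.

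Write $\chi(\cF,\cF') = \dim \Hom(\cF,\cF') - \dim \Ext^1(\cF,\cF')$. If $\cF$ and $\cF'$ are bundles with underlying bundles $F$ and $F'$, then
\begin{equation}\label{eq:rr}
\frac{\chi(\cF,\cF')}{\rk \cF \cdot \rk \cF'} = \mu(F') - \mu(F) + 1 - g - \sum_i p_i(\cF,\cF'),
\end{equation}
where $p_i(\cF,\cF')$ is the proportion of pairs $(w,w')$ of weights of $\cF$ and $\cF'$ at $x_i$ for which $w > w'$.

\begin{lem}\label{lem:triangle}
Let $\cF_1, \cF_2, \cF_3$ be vector bundles on $\cC$ with $\cF_2 \neq 0$. If $\chi(\cF_1,\cF_2) \geq 0$ and $\chi(\cF_2,\cF_3) \geq 0$, then $\chi(\cF_1,\cF_3) \geq 0$.
\end{lem}
\begin{proof}
We may assume that all three are nonzero. If $w_1 > w_3$, then $w_1 > w_2$ or $w_2 > w_3$. Thus $p_i(\cF_1,\cF_3) \leq p_i(\cF_1,\cF_2) + p_i(\cF_2,\cF_3)$. Adding \eqref{eq:rr} for the two given pairs, we find that \eqref{eq:rr} for $(\cF_1,\cF_3)$ is at least $g-1 \geq 0$.
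\end{proof}

We will count dimensions of stacks, always fixing the numerical classes of the sheaves involved. Since $\Ext^2$ vanishes on $\cC$, coherent sheaves $\cF$ form a smooth stack of dimension $-\chi(\cF,\cF)$, and extensions of a given $\cF''$ by a given $\cF'$ form a stack of dimension $-\chi(\cF'',\cF')$. Fix a bundle $\cF$. By choosing a cokernel and an extension, we see that injections of $\cF$ into a variable bundle $\cF'$ form a stack of dimension
\begin{equation}\label{eq:inj}
\chi(\cF,\cF') - \chi(\cF',\cF').
\end{equation}
Dually, generically surjective maps from a variable bundle $\cF'$ to $\cF$ form a stack of dimension
\begin{equation}\label{eq:surj}
\chi(\cF',\cF) - \chi(\cF',\cF').
\end{equation}

\subsection{Chains with zero composition}
Fix line bundles $\cB$ and $\cA$ on $\cC$. We assume that at every $x_i$, the weight of $\cB$ is $1$ and the weight of $\cA$ is positive. The next lemma says that the vanishing of a composition $\cB \to \cA$ imposes the expected number of conditions.

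\begin{lem}\label{lem:chain}
Consider chains $\cB \to \cJ \subset \cI \to \cA$, where $\cJ$ and $\cI$ are bundles of the same rank, the two outer maps are nonzero, and the composition is zero. Suppose that at each $x_i$:
\begin{enumerate}
\item\label{w1} The weights of $\cJ$ are positive, and the weights of $\cI$ are at most the weight of $\cA$.
\item\label{w2} Some weight of $\cJ$ is at most some weight of $\cI$.
\end{enumerate}
Then the stack of such chains has dimension at most
\begin{equation}\label{eq:chain}
\chi(\cJ,\cI) - \chi(\cJ,\cJ) - \chi(\cI,\cI) + \chi(\cB,\cJ) + \chi(\cI,\cA) - \chi(\cB,\cA).
\end{equation}
\end{lem}
\begin{proof}
Let $\cJ_1 \subset \cI_1$ be the kernels of the maps from $\cJ$ and $\cI$ to $\cA$, and let $\cL' \subset \cL \subset \cA$ be their images. Since $\cB$ maps to $\cJ_1$, both kernels are nonzero. We stratify by the classes of these bundles. A chain is obtained by making four choices in turn:
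\begin{itemize}
\item injections $\cB \to \cJ_1 \to \cI_1$, counted by \eqref{eq:inj};
\item nonzero maps $\cL' \to \cL \to \cA$, counted by \eqref{eq:surj};
\item an extension $\cI$ of $\cL$ by $\cI_1$, which contributes $-\chi(\cL,\cI_1)$;
\item a lift of $\cL' \to \cL$ to $\cI/\cJ_1$. Since $\cI_1/\cJ_1$ is torsion, this contributes $\chi(\cL',\cI_1/\cJ_1)$.
\end{itemize}
Expanding \eqref{eq:chain} by bilinearity and subtracting these contributions leaves
\begin{equation}\label{eq:local}
\chi(\cI_1, \cA/\cL) + \chi(\cJ_1, \cL/\cL') - \chi(\cB, \cA/\cL').
\end{equation}
It suffices to show that each point of $C$ makes a nonnegative contribution to \eqref{eq:local}. Away from the $x_i$, this holds because $\cI_1$ and $\cJ_1$ have rank at least $1$.

Let $w_0$, $w_1$, $w_2$ be the weights of $\cA$, $\cL$, $\cL'$ at $x_i$. Near $x_i$, these three sheaves are $\O(\frac{t}{b+1}x_i)$ for
\[t_0 = w_0, \qquad t_1 = w_1 - (b+1)n_1, \qquad t_2 = w_2 - (b+1)n_2,\]
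with $n_1$ and $n_2$ integers. The quotient corresponding to an interval $(t',t]$ has one composition factor for each integer in the interval. Its pairing with a line bundle of weight $w$ counts those integers that are congruent to $w$ modulo $b+1$. By \eqref{w1} we have $w_2 \geq 1$, so the contribution to $\chi(\cB,\cA/\cL')$ is $n_2$.

Let $w$ be any weight of $\cI_1$, and let $w'$ be any weight of $\cJ_1$. Write $[\,\cdot\,]$ for the indicator of an inequality. Since $w \leq w_0$, the contributions to the first two terms of \eqref{eq:local} are at least
\[n_1 + [w > w_1] \qquad \text{and} \qquad n_2 - n_1 - [w' > w_1] + [w' > w_2].\]
The total can thus be negative only if $w \leq w_1 < w' \leq w_2$ for all choices of $w$ and $w'$. In that case every weight of $\cI$ is less than every weight of $\cJ$, which contradicts \eqref{w2}.
\end{proof}

\subsection{The dimension count}

\begin{proof}[Proof of Proposition~\ref{prop:dec}]
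Fix $L$, and put $D = x_1 + \dots + x_n$. We define four bundles on $\cC$ by giving their underlying bundles and their weights at $x_i$:
\begin{itemize}
\item $\cB$ is $B$, with weight $1$;
\item $\cQ$ is $Q$, where the basis vector $t_k$ has weight $k$;
\item $\cG$ is $E^\vee \otimes \omega(D+\Delta)$, where the basis vector $s_j$ has weight $\lambda^i_j$;
\item $\cA$ is $L^{-1} \otimes \omega(D+\Delta)$, with weight $b_i$.
\end{itemize}
Since the triple and the bases are general, we obtain a general subbundle inclusion $q \colon \cB \to \cQ$ and, independently, a general surjection $e \colon \cG \to \cA$. In particular, $\cQ/\cB$ and $\cG_1 = \ker e$ are general bundles. By Serre duality and \eqref{eq:ann},
\[H^1(N^W(-\Delta))^\vee = \{\xi \in \Hom(\cQ,\cG) : e \xi q = 0\}.\]
Formula \eqref{eq:rr} gives
\[\chi(\cB,\cA) - \chi(\cQ,\cG) = \chi(N^W(-\Delta)), \quad \chi(\cB,\cG_1) = a(\ell - \alpha), \quad \chi(\cQ/\cB,\cA) = b(\ell'-\alpha').\]
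These three numbers are nonnegative by hypothesis. It follows by bilinearity that
\begin{equation}\label{eq:three}
\chi(\cQ/\cB,\cG) \leq 0, \qquad \chi(\cQ,\cG_1) \leq 0, \qquad \chi(\cQ/\cB,\cG_1) \leq 0.
\end{equation}

Suppose that for general $(q,e)$ there is a nonzero $\xi$ with $e\xi q=0$. Let $\cQ' = \cQ/\cB$ if $\xi q = 0$, and let $\cQ' = \cQ$ otherwise. Let $\cG' = \cG_1$ if $e\xi = 0$, and let $\cG' = \cG$ otherwise. By the \defi{base} we mean the irreducible stack of pairs $(\cQ',\cG')$, marked with $q$ if $\cQ' = \cQ$ and with $e$ if $\cG' = \cG$. View $\xi$ as a map $\cQ' \to \cG'$. Let $\cK$ be its kernel and $\cJ$ its image, let $\cI$ be the saturation of $\cJ$, and put $\cR = \cG'/\cI$.

There are countably many possibilities for the classes of these bundles. So, in one of the four cases and for one choice of classes, the stack of such $\xi$ dominates the base. Its general fiber has positive dimension, since we can scale $\xi$. We will show that this is impossible.

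First consider the stack of quotients $\cQ' \to \cJ$, with $\cB \to \cJ$ nonzero if the marking $q$ is present. Given $\cJ$ and its marking, we recover $\cQ'$ by choosing $\cK$ and an extension of $\cJ/\cB$ by $\cK$ (or of $\cJ$ by $\cK$, if there is no marking). The dimension of this stack therefore exceeds that of the stack of $\cQ'$, with its marking, by $\chi(\cK,\cJ)$. Dominance forces $\chi(\cK,\cJ) \geq 0$. The dual count for $\cI \subset \cG'$ gives $\chi(\cI,\cR) \geq 0$. Because $\cI/\cJ$ is torsion, we have
\[\chi(\cK,\cI) \geq \chi(\cK,\cJ) \geq 0 \qquad \text{and} \qquad \chi(\cJ,\cR) \geq \chi(\cI,\cR) \geq 0.\]
Lemma~\ref{lem:triangle} yields $\chi(\cK,\cR) \geq 0$, and hence
\begin{equation}\label{eq:hirsch}
\chi(\cK,\cJ) + \chi(\cJ,\cI) + \chi(\cI,\cR) \leq \chi(\cQ',\cG').
\end{equation}

Next let $\cY$ be the stack of inclusions $\cJ \subset \cI$, together with whichever of the nonzero maps $\cB \to \cJ$ and $\cI \to \cA$ are present. If both are present, we require the composition to be zero. Let $\delta$ be $\chi(\cJ,\cI) - \chi(\cJ,\cJ) - \chi(\cI,\cI)$, plus $\chi(\cB,\cJ)$ if the first map is present, plus $\chi(\cI,\cA)$ if the second is. We recover $\xi$ from a point of $\cY$ by the two extensions of the previous paragraph. The dimension of the stack of $\xi$, minus the dimension of the base, is therefore at most
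\begin{equation}\label{eq:rel}
\dim \cY - \delta + \chi(\cK,\cJ) + \chi(\cJ,\cI) + \chi(\cI,\cR) \leq \dim \cY - \delta + \chi(\cQ',\cG'),
\end{equation}
by \eqref{eq:hirsch}. If at most one marking is present, then $\dim \cY = \delta$ by \eqref{eq:inj} or \eqref{eq:surj}. Thus \eqref{eq:rel} is nonpositive by \eqref{eq:three}, a contradiction.

It remains to treat the case $\xi q \neq 0$ and $e \xi \neq 0$, where we will use only that $\chi(N^W(-\Delta)) \geq 0$. If the map underlying $\xi$ vanishes at some $x_i$, then $\xi$ also solves the problem in which the condition at $x_i$ is omitted. Omitting a condition does not decrease $\chi(N^W(-\Delta))$, so we may assume that this map is nonzero at every $x_i$. Then hypothesis \eqref{w2} of Lemma~\ref{lem:chain} holds. Hypothesis \eqref{w1} holds because $\cJ$ is a quotient of $\cQ$ and $\cI$ is a subbundle of $\cG$. The lemma shows that \eqref{eq:rel} is at most $\chi(\cQ,\cG) - \chi(\cB,\cA) \leq 0$, again a contradiction.
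\end{proof}

\section{Degeneration to decomposable triples}\label{sec:degen}

We continue to fix $C$. Let $\cZ$ be the closure, in the stack of triples, of the set of twists of triples of nonspecial maps $C \to X$ of degree $d$.

\begin{prop}\label{prop:degen}
Suppose that $d \geq 100Mg$ and
\[2g+1 \leq \ell \leq \frac{3(b-1)d}{4b} + 1.\]
Then $\cZ$ contains every decomposable triple of type $\ell$.
\end{prop}

We use two specializations. The first is a version for triples of the one-secant degeneration of \cite[\S 4]{clv}.

\begin{lem}\label{lem:secant}
Let $(E,Q,\phi)$ be the triple of a nonspecial map. Let $E^+$ and $Q^+$ be positive modifications of $E$ and $Q$ at the same distinct points $z_1, \dots, z_k$, along any lines. Then there is a family of triples $(E^+,Q_t,\phi_t)$ that equals $(E^+,Q^+,\phi)$ at $t=0$ and comes from a nonspecial map for $t \neq 0$.
\end{lem}
\begin{proof}
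Since $H^1(E)=0$, there is a section $\sigma_i$ of $E^+$ that, as a rational section of $E$, has a pole at $z_i$ and nowhere else. Choose $v_i \in V$ whose image spans the given line in $Q_{z_i}$. If $\iota \colon E^\vee \to V \otimes \O$ is the tautological inclusion, put
\[\iota_t = \iota + t \sum \sigma_i \otimes v_i \colon (E^+)^\vee \to V \otimes \O.\]
For $t$ near $0$, this drops rank only at the points $(z_i,0)$. Let $z$ be a local coordinate at $z_i$. In suitable frames, $\iota_t$ is the direct sum of a subbundle inclusion and the map $(z,t) \colon \O \to \O^2$, where the second basis vector of $\O^2$ is $v_i$. The cokernel is thus the sum of $\O^{b-1}$ and the ideal $(z,t)$, with $v_i$ mapping to $z$. Its double dual is a vector bundle, which restricts to $Q^+$ on $t=0$. The derivative along $C$ extends across the points $(z_i,0)$, since they have codimension $2$, and it restricts to $\phi$ on $t=0$.
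\end{proof}

\begin{lem}\label{lem:ext}
Let $(L \oplus E_1, Q, \phi)$ be the triple of a nonspecial map of degree $d$, and let $q \in H^0(L \otimes Q \otimes \omega)$ be the first component of $\phi$. For every extension $0 \to L \to E \to E_1 \to 0$, the triple $(E,Q,q)$ lies in $\cZ$.
\end{lem}
\begin{proof}
Let $E^{(t)}$ be the pullback of the extension along $t \cdot \mathrm{id} \colon E_1 \to E_1$, and let $\psi_t \colon E^{(t)} \to E$ be the natural map. It is an isomorphism for $t \neq 0$, while $\psi_0$ is the projection of $E^{(0)} = L \oplus E_1$ onto $L$. Since $H^1(E^{(0)})=0$, the surjection $V^\vee \otimes \O \to E^{(0)}$ deforms with $t$. We obtain nonspecial maps with triples $(E^{(t)},Q_t,\phi_t)$. For $t \neq 0$, these are isomorphic to the triples $(E,Q_t,\psi_t\phi_t)$, which specialize to $(E,Q,q)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:degen}]
We begin with an explicit map of lower degree, and show that its modifications are general enough.

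\smallskip\noindent\emph{Step 1: The initial map.}
Choose integers $m_1 = 0$ and $0 \leq m_2, \dots, m_b \leq \lceil 3d/(4b) \rceil$ with sum $\ell - 2g - 1$. Let $Y_0$ be a reduced divisor of degree $2g+1$, and let $y_1, \dots, y_b$ be distinct points outside $Y_0$. Choose general functions $f_j \in H^0(\O(Y_0 + m_jy_j))$. Since $Y_0$ is very ample and nonspecial, $f_j$ has polar divisor $Y_0 + m_jy_j$, and $df_1$ and $df_2$ have no common zero. The map
\[h = (1 : f_1 : \dots : f_b) \colon C \to \pp^b\]
is given by sections of the line bundle $L = \O(Y_0 + \sum m_jy_j)$ of degree $\ell$.

Choose functions $\psi_1, \dots, \psi_{a-1}$ whose polar divisors $Y_1, \dots, Y_{a-1}$ are reduced of degree $g+1$. We take these divisors to be disjoint from each other, from $Y_0$, from the $y_j$, and from the zeros of $df_1$ and $df_2$. Let $F$ be the matrix with first row $(f_1, \dots, f_b)$, whose row $i+1$ has the single nonzero entry $\psi_i$, in the column congruent to $i$ modulo $b$. This matrix defines a nonspecial map with triple
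\[(L \oplus E_1', Q', dF), \qquad \text{where } E_1' = \O(Y_1) \oplus \dots \oplus \O(Y_{a-1}).\]
The first component of $dF$ is the map $q = (df_1, \dots, df_b) \colon B \to Q'$, where $B = L^{-1} \otimes T_C$. It is nonzero along $Y_1, \dots, Y_{a-1}$, and elsewhere it is the derivative of $h$. Its divisor of zeros is therefore
\[Z = \sum_{m_j > 0} (m_j-1)y_j.\]
If we deform $L$ and the sections defining $h$, keeping the other rows of $F$ fixed, the first bundle of the triple remains of the form $L \oplus E_1'$.

\smallskip\noindent\emph{Step 2: Modifying $Q'$.}
Let $\Pi$ be the space of pairs consisting of such a deformation of $h$ and a bundle $Q \supset Q'$ of rank $b$ and degree $d$. It is irreducible and smooth over $\Pic^\ell C$. We claim that $\Pi$ dominates the stack of pairs $(L, B \to Q)$. It suffices to find a point of $\Pi$ at which the differential is surjective with $L$ held fixed.

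Take $h$ as in Step 1. Let $D_j'$ be the sum of the polar divisors of the entries in column $j$ of $F$. Then $Q' \subset \bigoplus \O(D_j')$, and
\[\deg D_j' \leq 2g+1+m_j + \left\lceil \frac{a-1}{b} \right\rceil (g+1) \leq 2g+1+m_j+\frac{4gM}{b}.\]
Add general points to the $D_j'$ to obtain divisors $D_j$ of degree at least $\lfloor d/b \rfloor$ and total degree $d$. Put $Q = \bigoplus \O(D_j)$. This bundle agrees with $Q'$ near $Z$.

For $j \geq 2$, let $P_j$ be the kernel of
\[(df_1,df_j) \colon \O(-D_1') \oplus \O(-D_j') \to \omega(Y_0+y_j).\]
Then $\bigoplus P_j$ is a subsheaf of $(Q'/B)^\vee$ of full rank. The target above has degree $4g$, so for every $k$,
\[\deg P_j + \deg D_k \geq \left\lfloor \frac{d}{b} \right\rfloor - \deg D_1' - \deg D_j' - 4g \geq \frac{d}{4b} - \frac{8gM}{b} - 8g - 4 \geq 9g-4 > 2g-2.\]
Hence $H^1((Q'/B)^\vee \otimes Q)=0$. Since the torsion of $Q'/B$ is $B(Z)/B$, we obtain
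\[\Ext^1(Q'/B,Q) = \Ext^1(B(Z)/B,Q) = (Q \otimes B^{-1})|_Z.\]
The tangent space to the smooth stack of injections $B \to Q$ is $\Ext^1(Q/B,Q)$, which sits in the exact sequence
\[\Ext^1(Q/Q',Q) \to \Ext^1(Q/B,Q) \to (Q \otimes B^{-1})|_Z \to 0.\]
The first map is the differential along the fiber of $\Pi$ over $h$. The second records the variation of $q$ along $Z$. So it remains to show that varying $h$ produces arbitrary variations of $q|_Z$.

Near $y_j$, the components of $q$ are the derivatives of the affine coordinates of $h$. Because $H^1(L(-\sum m_jy_j)) = H^1(\O(Y_0)) = 0$, we can vary these coordinates arbitrarily along $\sum m_jy_j$. In characteristic zero, their derivatives then vary arbitrarily along $Z$. This proves the claim.

\smallskip\noindent\emph{Step 3: Modifying $E_1'$.}
At a general point of $\Pi$, the bundle $Q$ is a positive modification of $Q'$ at $k$ general points $z_1, \dots, z_k$, where
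\[k = d - \ell - (a-1)(g+1) \geq a(4g+1).\]
Let $E_1$ be the positive modification of $E_1'$ at these points along lines $h_1, \dots, h_k$. Then $\det Q \simeq L \otimes \det E_1$. We claim that for general lines, $E_1$ is a general bundle with this determinant. This is clear if $a=2$.

If $a \geq 3$, we again check the differential at one point. Choose $a$ vectors in linear general position in $\cc^{a-1} \subset H^0(E_1')$, and let each of them span at least $4g+1$ of the lines $h_i$. Suppose that a traceless $\theta \in H^0(\End E_1 \otimes \omega)$ annihilates the image of the differential. As a rational section of $\End E_1' \otimes \omega$, it has at most simple poles at the $z_i$, and its pairing with variations of $h_i$ is given by its residue at $z_i$. Hence $\theta$ is regular on $E_1'$. Since it also preserves $E_1$, each $h_i$ is an eigenline of $\theta(z_i)$.

If $s$ is one of our $a$ vectors, then $\theta s \wedge s$ is a section of $\bigwedge^2 E_1' \otimes \omega$ with at least $4g+1$ zeros. This bundle is a sum of line bundles of degree $4g$, so $\theta s \wedge s = 0$. Thus $\theta$ is a scalar, and since it is traceless, $\theta = 0$.

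\smallskip\noindent\emph{Step 4: Conclusion.}
By Lemma~\ref{lem:secant}, the triple $(L \oplus E_1,Q,dF)$ is a limit of triples of nonspecial maps with first bundle $L \oplus E_1$. Apply Lemma~\ref{lem:ext} to these maps and pass to the limit. We find that $(E,Q,q) \in \cZ$ for every extension $E$ of $E_1$ by $L$. By Steps 2 and 3, we obtain in this way a dense set of the decomposable triples of type $\ell$ with $\det E \simeq \det Q$. Since $\Pic^0 C$ is divisible, every decomposable triple is a twist of one with $\det E \simeq \det Q$.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

By Corollary~\ref{cor:reduce}, Theorem~\ref{thm:main} follows from the case $\Delta = 0$ of the next statement, which holds for every curve $C$.

\begin{thm}\label{thm:stronger}
Let $C$ be a smooth curve of genus $g \geq 1$, and let $d \geq 100Mg$. Fix distinct points $x_i \in C$, nonempty partitions $\lambda^i$, and an effective divisor $\Delta$ such that
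\begin{equation}\label{eq:total}
(r-1) \deg \Delta + \sum (|\lambda^i|-1) \leq \chi(d,g).
\end{equation}
If $N$ is the normal bundle of a general nonspecial map $C \to X$ of degree $d$, and the $W_i$ are general Schubert conditions of type $\lambda^i$ at $x_i$, then $H^1(N^W(-\Delta))=0$.
\end{thm}
\begin{proof}
After adding conditions of type $(2)$ at new points, we may assume that \eqref{eq:total} is an equality. Define $u$, $v$, $\alpha$ and $\alpha'$ by \eqref{eq:uv} and \eqref{eq:alpha}. Since $a,b \geq 2$, we have
\[|\lambda^i| - 1 \leq a_ib_i - 1 = (a_i-1)\frac{b_i+1}{2} + (b_i-1)\frac{a_i+1}{2} \leq \frac{3}{4}\big(b(a_i-1) + a(b_i-1)\big).\]
Each point of $\Delta$ contributes as a partition with $(a_i,b_i) = (a,b)$ and size $r$. Summing, we get $bu+av \geq \frac{4}{3}\chi(d,g)$, and so
\begin{align*}
r(2-2g-\alpha-\alpha') &= bu + av - (a+b)d + (4r-3a-3b)(g-1) \\
&\geq \frac{(a+b)d}{3} + \left(\frac{8r}{3} - 3a - 3b + 4\right)(g-1) \geq \frac{(a+b)d}{3}.
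\end{align*}
In particular, $2-2g-\alpha-\alpha' \geq 6g$.

By duality (see \S\ref{ss:ns}), we may assume that $\alpha \geq \alpha'$. Then $\alpha' \leq 1-4g$. Put
\[\ell = \max(\lceil \alpha \rceil, 2g+1).\]
Whichever value is the maximum, we have $\ell \geq \alpha$ and $\ell' = 2-2g-\ell \geq \alpha'$. By Proposition~\ref{prop:dec}, the desired vanishing holds for a general decomposable triple of type $\ell$. The vanishing is an open condition that is invariant under twisting. By Proposition~\ref{prop:degen}, it therefore holds for a general nonspecial map, provided that
\begin{equation}\label{eq:need}
\alpha \leq \frac{3(b-1)d}{4b}.
\end{equation}
Since $\alpha \leq d/a$, inequality \eqref{eq:need} holds when $3a(b-1) \geq 4b$, that is, unless $a=b=2$.

If $a=b=2$, we adjust the partitions before running the argument. For a general nonspecial map, $\phi(x_i) \colon E_{x_i}^\vee \to Q_{x_i}$ is invertible. If $W_i$ is general of type $(2)$ or $(1,1)$, then $W_i + \langle \phi(x_i) \rangle$ consists of those $\psi$ for which $\phi(x_i)^{-1}\psi$ preserves a given general line. These two types thus impose the same condition on $N$, and we may assume that they occur equally often, up to one. Every partition of size at least $3$, and every point of $\Delta$, contributes $1$ to both $u$ and $v$ and at most $3$ to \eqref{eq:total}. Hence $u,v \geq \chi(d,g)/3 - 1 \geq d/4$. This gives $\alpha,\alpha' \leq 3d/8$, which is \eqref{eq:need}.
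\end{proof}

\section{The proof of Theorem~\ref{thm:range}}\label{sec:glue}

We now raise the genus by gluing. Our inductive hypothesis includes double points, which will give us control over tangent directions.

\begin{defin}
A smooth connected curve $C \subset X$ is \defi{good} if:
\begin{enumerate}
\item\label{g1} We have $H^1(N_C^W(-2\Delta))=0$ whenever $\chi(N_C^W(-2\Delta)) \geq 0$, where $\Delta$ is a general effective divisor and the $W_i$ are general Schubert conditions at general points.
\item\label{g2} The bundle $N_C(-D)$ is globally generated when $D$ is a general effective divisor with $2(r-1) \deg D \leq \chi(N_C)$.
\end{enumerate}
\end{defin}

Condition \eqref{g1} implies that $H^1(N_C(-D))=0$ for general $D$ with $(r-1)\deg D \leq \chi(N_C)$. Thus goodness is an open condition. By Corollary~\ref{cor:reduce}, the component containing a good curve satisfies ultra-interpolation.

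\begin{lem}\label{lem:base}
A general nonspecial curve with $d \geq 100Mg$ is good.
\end{lem}
\begin{proof}
Condition \eqref{g1} follows from Theorem~\ref{thm:stronger}. Let $n = \lfloor \chi(d,g)/(r-1) \rfloor$, which is at least $2g+2$. By \eqref{g1}, we have $H^1(N_C \otimes P^{-1})=0$ for a general line bundle $P$ of degree $n$. If $\deg D \leq n/2$ and $y \in C$, then $P(-D-y)$ has degree at least $g$ and is effective. Hence $H^1(N_C(-D-y))=0$, which proves \eqref{g2}.
\end{proof}

Set $\Lambda = (2r)!$. Note that $\Lambda$ divides $\chi(d,g)$ if it divides $d$ and $g-1$.

\begin{prop}\label{prop:glue}
For $i=1,2$, let $C_i$ be a good curve of degree $d_i$ and genus $g_i$, and put $\chi_i = \chi(d_i,g_i)$. Suppose that $k>0$ and $\chi_2$ are divisible by $\Lambda$, and that $2k(r-1) \leq \min(\chi_1,\chi_2)$. Then the $C_i$ can be deformed to meet at $k$ points that are general on each of them, so that their union smooths to a good curve. This curve has
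\[d = d_1+d_2, \qquad g = g_1+g_2+k-1, \qquad \chi(d,g) = \chi_1+\chi_2-k(r-3).\]
\end{prop}
\begin{proof}
We have $H^1(N_{C_i}(-2\Gamma))=0$ for a general divisor $\Gamma$ of degree $k$. Hence each $C_i$ deforms to pass through $k$ general points of $X$ with general tangent directions. Let $\Gamma = x_1 + \dots + x_k$ consist of general points of $X$, and take $C_1$ and $C_2$ to be independent general deformations through $\Gamma$. The tangent directions of each curve along $\Gamma$ are then general with respect to the other curve. Since $N_{C_2}(-\Gamma)$ is globally generated with no higher cohomology, the curves meet only along $\Gamma$.

Let $N$ be the normal bundle of $C_1 \cup C_2$. By \cite{hh}, the restriction $N|_{C_i}$ is the positive modification of $N_{C_i}$ at the points of $\Gamma$, along the tangent directions of the other curve. We use the exact sequence
\begin{equation}\label{eq:restrict}
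0 \to N|_{C_2}(-\Gamma) \to N \to N|_{C_1} \to 0
\end{equation}
and its counterpart with the curves exchanged.

Let $D_i \subset C_i$ be a general divisor of degree $\lfloor \chi_i/(2r-2) \rfloor$. Then $H^1(N_{C_i}(-D_i-\Gamma))=0$, and $H^1(N_{C_i}(-D_i-y))=0$ for every $y \in C_i$. The same holds with $N|_{C_i}$ in place of $N_{C_i}$. By \eqref{eq:restrict}, the bundle $N(-D_1-D_2)$ is globally generated with no higher cohomology. The same argument applies to $N$, so the union can be smoothed \cite{hh}. Since $k(r-3) \geq 4(r-1)$, we have $\deg(D_1+D_2) \geq \chi(d,g)/(2r-2)$. Thus a general smoothing satisfies \eqref{g2}.

To prove \eqref{g1}, say that a Schubert condition of type $\lambda$ has \defi{cost} $|\lambda|-1$, and that a point of $\Delta$ has cost $2r-2$. We may discard conditions of cost $0$, and add conditions of cost $1$ until the total cost is $\chi(d,g)$. There are $r$ possible costs, and each divides $\Lambda$. We can therefore group the conditions into blocks of cost $\Lambda$, leaving a remainder of cost less than $r\Lambda \leq \chi_1$. The blocks have total cost greater than $\chi_2 - k(r-3)$. Specialize blocks of total cost $\chi_2 - k(r-2)$ to general points of $C_2$, and all other conditions to general points of $C_1$. It suffices to show that both outer terms of \eqref{eq:restrict} have vanishing $H^1$ once these conditions are imposed.

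The sheaf $N|_{C_2}(-\Gamma)$ is $N_{C_2}^W$, where the $W_j = T_{x_j}C_1$ are general lines. These have colength $k(r-2)$ in total. After imposing the conditions on $C_2$, the Euler characteristic is zero. So $H^1$ vanishes, by \eqref{g1} for $C_2$ and Lemma~\ref{lem:borel}.

The conditions on $C_1$ have total cost $\chi_1+k$, and they include blocks of total cost $k$. Without these blocks, they define a subsheaf of $N_{C_1}$ with no cohomology. With these blocks, they therefore define a subsheaf with $h^0=0$ and $h^1=k$. By Serre duality, a positive modification at a general point along a general line lowers a nonzero $h^1$ by one. Since $N|_{C_1}$ is obtained by $k$ such modifications, $H^1$ vanishes here as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}\eqref{part:ns} and \eqref{part:bn}]
Let $F = S^\vee$ in case \eqref{part:ns}, and let $F = T_X$ in case \eqref{part:bn}. We will construct a good curve $C$ with $H^1(F|_C)=0$ whenever $\chi(F|_C)$ is large enough. This suffices, because the map to the moduli stack of curves is smooth where $H^1(T_X|_C)=0$.

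Say that a good curve $C$ has \defi{level} $t$ if $F|_C(-D)$ has no cohomology for a general effective divisor $D$ of degree $t$. For either choice of $F$, Riemann--Roch then gives
\begin{equation}\label{eq:level}
\chi(d,g) \geq rt + 3(g-1).
\end{equation}

Choose $j$ with $(4/3)^j \geq r$. Start with a general nonspecial curve of genus $1$ whose degree is a large multiple of $2^j \Lambda r$. By \S\ref{ss:ns}, both tautological bundles restrict to semistable bundles. Since their slopes are integers, each is an iterated extension of line bundles of the same degree. Hence this curve has a level $t_0$, which is divisible by $2^j\Lambda$.

By \eqref{eq:level} and Proposition~\ref{prop:glue}, we can glue two curves of level $t$ and the same genus at $k = t/2$ points, as long as $2\Lambda$ divides $d$, $g-1$ and $t$. Place $t$ general points on $C_1$ and $t-k$ on $C_2$. The analogue of \eqref{eq:restrict} for $F$ shows that a general smoothing has level $3t/2$. After doing this $j$ times, we obtain a good curve $Y$ of level $t = (3/2)^jt_0$ whose genus $g_Y$ satisfies
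\[g_Y - 1 = \big(2^j - (3/2)^j\big)t_0 \geq (r-1)t.\]
Its degree $d_Y$, as well as $g_Y-1$ and $t$, is divisible by $\Lambda$. By \eqref{eq:level}, we have $\chi(N_Y) \geq 2t(r-1)$.

We can therefore glue $Y$ at $t$ points to any good curve $C$ with $\chi(N_C) \geq 2t(r-1)$. This adds $(d_Y, g_Y+t-1)$ to $(d,g)$ and increases $\chi(N_C)$. Because $Y$ has level $t$, it preserves both $\chi(F|_C)$ and the vanishing of $H^1(F|_C)$.

Given $(d,g)$, subtract a multiple of $(d_Y,g_Y+t-1)$ to obtain $(d',g')$ with $1 \leq g' \leq g_Y+t-1$. The Euler characteristic of $F$ is unchanged, and so it is at least $c$. For $c$ large, this forces $d' \geq 100Mg'$ and $\chi(d',g') \geq 2t(r-1)$. We conclude by starting with a general nonspecial curve of degree $d'$ and genus $g'$ and repeatedly attaching $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}\eqref{part:all}]
We show by induction on $g$ that a good curve exists when $\chi = \chi(d,g) \geq cg^{9/10}$. By Lemma~\ref{lem:base}, we may assume that $d < 100Mg$. Then $cg^{9/10} < 100M(a+b)g$, so by enlarging $c$ we can make both $g$ and $\chi$ as large as we like. In what follows, the constants implied by $O(1)$ depend only on $a$ and $b$.

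Let $k$ be the largest multiple of $\Lambda$ that is at most $\min(g/3, \chi/(3r))$. Write $d = d_1+d_2$ and $g-k+1 = g_1+g_2$, with $d_2$ and $g_2-1$ divisible by $\Lambda$, and with $d_1-d_2 = O(1)$ and $g_1-g_2 = O(1)$. Then
\[g_i = \frac{g-k}{2} + O(1) \qquad \text{and} \qquad \chi_i = \chi(d_i,g_i) = \frac{\chi + k(r-3)}{2} + O(1).\]
Since $\chi \geq 3rk$, we have $\chi_i - 2k(r-1) \geq k/2 + O(1) \geq 0$. By Proposition~\ref{prop:glue} and induction, it remains to check that $\chi_i \geq cg_i^{9/10}$.

If $k = g/3 + O(1)$, then $g_i = g/3 + O(1)$ and $\chi_i \geq \chi/2$. The inequality follows because $3^{-9/10} < 1/2$. Otherwise $k = \chi/(3r) + O(1)$. In this case $g_i \leq g/2$, and since $r \geq 4$,
\[\chi_i = \left(\frac{1}{2} + \frac{r-3}{6r}\right)\chi + O(1) \geq \frac{13}{24}\chi + O(1).\]
The inequality follows because $2^{-9/10} < 13/24$.
\end{proof}

\end{document}
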